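\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}_{\varphi,\Lambda}}

\title[Dimension across generic dynamical spectra: a short proof]
{A short proof of the continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff dimension, horseshoes, Lagrange spectrum, Markov spectrum, entropy}

\begin{document}

\begin{abstract}
Consider a horseshoe of dimension less than one of an area-preserving surface diffeomorphism $\varphi$, and a real function $f$ on the surface. Cerqueira, Matheus and Moreira proved that, for generic $\varphi$ and $f$, the parts of the associated Lagrange and Markov spectra lying below $t$ have the same Hausdorff dimension, and that this dimension depends continuously on $t$.

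We give a short proof of their theorem using only textbook results. Its main step is that typical orbits of a positive entropy measure carried by $\{f\le t\}$ cannot approach the level $t$ exponentially fast. We also give a direct proof of the dimension formula for smooth images of products of Cantor sets which the theorem requires.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical spectra}

The Lagrange spectrum $\mathcal L$ records how well irrational numbers are approximated by rationals, and the Markov spectrum $\mathcal M$ records the minima of indefinite binary quadratic forms. Perron described both through continued fractions. Given a bi-infinite sequence of positive integers $(a_n)$, put
$$f_n=[a_n;a_{n+1},\dots]+[0;a_{n-1},a_{n-2},\dots].$$
Then $\mathcal L$ is the set of finite values of $\limsup_{n\to+\infty}f_n$, and $\mathcal M$ is the set of finite values of $\sup_{n\in\Z}f_n$. The classical theory is presented in \cite{CF}.

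Moreira \cite{Mo1} discovered that $\mathcal L\cap(-\infty,t)$ and $\mathcal M\cap(-\infty,t)$ have a common Hausdorff dimension, which is continuous in $t$. This note concerns the version of his result for horseshoes.

\subsection{The spectra of a horseshoe}\label{ss.spectra}

Let $\varphi$ be a smooth diffeomorphism of a compact surface $M$, let $\Lambda$ be a horseshoe of $\varphi$, and let $f\colon M\to\R$ be continuous. For $x\in\Lambda$, write
$$m(x)=\sup_{n\in\Z}f(\varphi^nx)\quad\text{and}\quad \ell(x)=\limsup_{n\to+\infty}f(\varphi^nx).$$
The \emph{Markov} and \emph{Lagrange spectra} are $M_{\varphi,f}=m(\Lambda)$ and $L_{\varphi,f}=\ell(\Lambda)$. Their parts below $t$ are governed by the compact invariant set
$$\Lambda_t=\{x\in\Lambda: m(x)\le t\}.$$

Take a Markov partition $\{R_a\}_{a\in\mathcal A}$ of $\Lambda$ into small disjoint rectangles. Near $\Lambda$, the stable and unstable laminations extend to locally invariant foliations of class $C^{1+\alpha}$, for some $\alpha>0$ (see \cite{PT}). These foliations provide $C^{1+\alpha}$ coordinates $(\xi,\eta)$ identifying $R_a$ with a product of intervals $I^s_a\times I^u_a$, where $\xi$ varies along stable leaves and $\eta$ along unstable leaves. Let
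$$K^s_t\subset\bigsqcup_a I^s_a\quad\text{and}\quad K^u_t\subset\bigsqcup_a I^u_a$$
be the sets of $\xi$-coordinates and of $\eta$-coordinates of the points of $\Lambda_t$. We set $d_s(t)=\dim K^s_t$ and $d_u(t)=\dim K^u_t$. Here $\dim$ is Hausdorff dimension, and $\dim\emptyset=0$.

\subsection{The main result}

Suppose that $\varphi_0\in\mathrm{Diff}^\infty_\omega(M)$, that is, $\varphi_0$ is smooth and preserves an area form $\omega$. Let $\Lambda_0$ be a horseshoe of $\varphi_0$ with $\dim\Lambda_0<1$. The dimension of a horseshoe varies continuously \cite[Chapter 4]{PT}. So, if $\cU$ is a sufficiently small neighborhood of $\varphi_0$ in $\mathrm{Diff}^\infty_\omega(M)$, then $\Lambda_0$ has a continuation $\Lambda$ with $\dim\Lambda<1$ for every $\varphi\in\cU$.

\begin{theorem}[Cerqueira--Matheus--Moreira \cite{CMM}]\label{t.main}
There is a residual set $\cU^{**}\subset\cU$ such that, for each $\varphi\in\cU^{**}$ and each $1\le r\le\infty$, the following holds for all $f$ in an open and dense set $\cR\subset C^r(M,\R)$. The functions $d_s$ and $d_u$ are continuous and, for every $t\in\R$,
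$$d_s(t)+d_u(t)=2d_u(t)=\dim\big(L_{\varphi,f}\cap(-\infty,t)\big)=\dim\big(M_{\varphi,f}\cap(-\infty,t)\big).$$
\end{theorem}

\begin{remark}
As in \cite{CMM}, the proof shows that $d_s(t)$ and $d_u(t)$ are also box dimensions. Our only condition on $\varphi$ is that distinct periodic orbits of $\Lambda$ have rationally independent Lyapunov exponents. The additional condition on Birkhoff invariants imposed in \cite{CMM} is not needed.
\end{remark}

The proof in \cite{CMM} has two hard parts. The first is the construction of large subhorseshoes of $\Lambda_t$. It follows \cite{Mo1} and consists of three combinatorial lemmas on ``good positions'' in long words, followed by a case analysis. The extensions to geodesic flows \cite{CMR} and to horseshoes of arbitrary dimension \cite{LMV} use the same scheme. The second is Moreira's dimension formula \cite{Mo2}, which is quoted there and rests on the scale recurrence lemma of Moreira and Yoccoz \cite{MoYo}. We replace both parts by short arguments, whose antecedents are as follows.
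\begin{itemize}
\item The subhorseshoes come from one estimate, Lemma \ref{l.slow}, and from Katok's method \cite{Ka} of concatenating recurrent orbit segments. Trapping a point between two others to keep $f$ away from $t$ is the idea behind the good positions of \cite{Mo1,CMM}. Slow approach to a singular set is a familiar tool in Pesin theory \cite{KS,Le}. Continuity of dimension for expanding maps with a hole goes back to Urba\'nski \cite{Ur}.
\item For linear functions, the dimension formula (Proposition \ref{p.formula}) is due to Hochman and Shmerkin \cite{HS}; see also \cite{Mo2,PS,Sh}. From these works we take the discrete Marstrand estimate and the plan of finding an open set of good slopes and reaching it by non-resonance. We find that open set by a random selection (Lemma \ref{l.cone}), which combines the Caro--Wei argument for independent sets \cite{AS} with an average over scales in the spirit of \cite{HS,Or}. Related subsets of self-similar sets appear in \cite{DGW}.
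\item Propositions \ref{p.R} and \ref{p.lagrange} are streamlined forms of arguments in \cite{CMM,MoRo}.
\end{itemize}
The results used without proof are standard facts from \cite{Fa1,Fa2,PT,Wa}, recalled where they are needed.

\section{Proof of the main result}

We shall identify $d_s(t)$ and $d_u(t)$ with a supremum $D(t)$ over invariant measures on $\Lambda_t$. The upper bounds and the right continuity of $D$ follow from general principles. For the lower bounds and the left continuity, we turn a nearly optimal measure into a subhorseshoe on which $f<t$, and we map this subhorseshoe into $L_{\varphi,f}$ without loss of dimension.

\subsection{Preliminaries}

Let $\varphi\in\cU$ and $f\in C^1(M,\R)$. We identify $x\in\Lambda$ with its itinerary $(x_n)_{n\in\Z}$, defined by $\varphi^nx\in R_{x_n}$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants. We recall the following facts from \cite[Chapter 4 and Appendices 1, 2]{PT}.

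Each admissible word $w=(a_0,\dots,a_n)$ determines $C^{1+\alpha}$ embeddings $\psi^s_w\colon I^s_{a_0}\to I^s_{a_n}$ and $\psi^u_w\colon I^u_{a_n}\to I^u_{a_0}$ such that
\begin{equation}\label{e.product}
\varphi^n\big(\xi,\psi^u_w(\eta)\big)=\big(\psi^s_w(\xi),\eta\big).
\end{equation}
Their derivatives are at most $\lambda^n$ in modulus, for a constant $\lambda<1$. They have \emph{bounded distortion}: the functions $\log|(\psi^s_w)'|$ and $\log|(\psi^u_w)'|$ are $\alpha$-H\"older, uniformly in $w$. Since $f$ is Lipschitz, there is $C_0$ such that
\begin{equation}\label{e.holder}
|f(x)-f(y)|\le C_0\lambda^k\quad\text{if }x_i=y_i\text{ for all }|i|\le k.
\end{equation}

Put $J(x)=\log\|D\varphi|_{E^u_x}\|$ and $S_nJ=\sum_{i=0}^{n-1}J\circ\varphi^i$. As $\varphi$ preserves area, the Jacobian of $\varphi^n$ in our coordinates is $\asymp1$ in modulus. Hence, for $w=(x_0,\dots,x_n)$,
\begin{equation}\label{e.sizes}
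|(\psi^s_w)'|\asymp|(\psi^u_w)'|\asymp e^{-S_nJ(x)}.
\end{equation}

The unstable segment $W(x)=\{\xi(x)\}\times I^u_{x_0}$ meets $\Lambda$ in the points having the same past $(x_i)_{i\le0}$ as $x$. Note that $\varphi^{-1}W(\varphi x)\subset W(x)$.

A \emph{loop} of length $n$ at $a\in\mathcal A$ is a word $b=(a,a_1,\dots,a_{n-1})$ such that $ba$ is admissible. For a loop $b$, we abbreviate $\psi^*_{ba}$ to $\psi^*_b$, where $*\in\{s,u\}$. If $\cB$ is a set of loops of length $n$ at $a$, then the maps $\psi^*_b$, $b\in\cB$, send $I^*_a$ onto pairwise disjoint subintervals. We denote their attractor by $K^*(\cB)$. The bi-infinite concatenations of loops of $\cB$, with a loop starting at position $0$, form the set
$$\cB^\Z=K^s(\cB)\times K^u(\cB)\subset\Lambda\cap R_a.$$
It generates the subhorseshoe $\Lambda(\cB)=\bigcup_{i=0}^{n-1}\varphi^i(\cB^\Z)$.

\subsection{The function $D(t)$ and its upper semicontinuity}

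An invariant probability measure $\mu$ on $\Lambda$ has an entropy $h(\mu)$ and an exponent $\chi(\mu)=\int J\,d\mu\ge\log(1/\lambda)$. Define
$$D(t)=\sup\{h(\mu)/\chi(\mu):\mu(\Lambda_t)=1\},$$
with $D(t)=0$ if $\Lambda_t$ is empty. The function $D$ is non-decreasing. By ergodic decomposition, the supremum may be taken over ergodic measures.

\begin{proposition}\label{p.upper}
The function $D$ is right continuous. The upper box dimensions of $K^s_t$ and $K^u_t$ are at most $D(t)$, and
$$\dim\big(L_{\varphi,f}\cap(-\infty,t)\big)\le\dim\big(M_{\varphi,f}\cap(-\infty,t)\big)\le2D(t).$$
\end{proposition}

\begin{proof}
If $t_k\downarrow t$, then any weak limit of invariant measures on $\Lambda_{t_k}$ is carried by $\bigcap_k\Lambda_{t_k}=\Lambda_t$. On a subshift, $h$ is upper semicontinuous \cite[Theorem 8.2]{Wa}, and $\chi$ is continuous. Thus $\lim D(t_k)\le D(t)$.

Let $\beta>D(t)$. By the variational principle \cite[Theorem 9.10]{Wa}, the pressure of $-\beta J$ on $\Lambda_t$ is
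$$\sup_\mu\big(h(\mu)-\beta\chi(\mu)\big)\le(D(t)-\beta)\log(1/\lambda)<0.$$
Write $|I^*_w|$ for the length of the image of $\psi^*_w$. By \eqref{e.sizes}, negative pressure gives $\sum_w|I^*_w|^\beta<\infty$, where $w$ runs over all words occurring in $\Lambda_t$. In particular, only $O(\rho^{-\beta})$ of these images have length $\asymp\rho$. Such images cover $K^*_t$, so its upper box dimension is at most $\beta$.

If $x\in\Lambda$, and $y$ maximizes $f$ on the forward limit set of $x$, then $\ell(x)=f(y)=m(y)$. So $L_{\varphi,f}\subset M_{\varphi,f}$. Likewise, $m(x)$ is a value of $f$ on the orbit closure of $x$, so $M_{\varphi,f}\cap(-\infty,t)\subset f(\Lambda_t)$. Finally, $f$ is Lipschitz and $\Lambda_t\subset K^s_t\times K^u_t$ in coordinates, whence $\dim f(\Lambda_t)\le2D(t)$.
\end{proof}

\subsection{The generic sets $\cU^{**}$ and $\cR$}

Let $\cU^{**}$ be the set of $\varphi\in\cU$ for which the exponents $\chi$ of any two distinct periodic orbits of $\Lambda$ have an irrational ratio. Let $\cR$ be the set of $f\in C^r(M,\R)$ such that, for every $x\in\Lambda$, the derivative $Df(x)$ vanishes neither on $E^s_x$ nor on $E^u_x$.

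\begin{proposition}\label{p.R}
The set $\cU^{**}$ is residual in $\cU$. For every $\varphi\in\cU$, the set $\cR$ is open and dense in $C^r(M,\R)$.
\end{proposition}

\begin{proof}
Fix two distinct periodic itineraries, not shifts of each other, and a rational number. It suffices to show that the open condition ``the ratio of the two exponents is not this number'' is dense. At a point $p$ of the first orbit, take Darboux coordinates $(u,v)$ with axes tangent to $E^s_p$ and $E^u_p$. Let $\phi_\tau$ be the flow of a Hamiltonian equal to $uv$ near $p$, whose support contains no other point of the two orbits. Replacing $\varphi$ by $\phi_\tau\circ\varphi$ keeps both orbits. It multiplies the eigenvalues of the first by $e^{\pm\tau}$ and leaves those of the second unchanged. This gives density.

The set $\cR$ is open by compactness. For density, we may start from a smooth $f$. Choose a smooth map $Z\colon M\to\R^2$ which is a chart near each rectangle, and put $f_v=f+\langle v,Z\rangle$ for $v\in\R^2$. In these charts, $f_v\notin\cR$ exactly when
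$$v\in-\nabla f(x)+\R\,\nu^*(x)\quad\text{for some }x\in\Lambda\text{ and }*\in\{s,u\},$$
where $\nu^*(x)$ is a unit normal to $E^*_x$. The line fields $E^s$ and $E^u$ are $C^1$ on $\Lambda$ \cite[Appendix 1]{PT}. So these $v$ lie in finitely many locally Lipschitz images of subsets of $\Lambda\times\R$, and they form a set of dimension at most $\dim\Lambda+1<2$. Hence $f_v\in\cR$ for almost every $v$.
\end{proof}

From now on, $f\in\cR$. After refining the Markov partition, we may assume that $\partial_\xi f$ and $\partial_\eta f$ vanish nowhere on the rectangles. A refinement replaces $K^*_t$ by a disjoint union of finitely many subsets which cover it, so it changes none of the dimensions under study.

\subsection{Subhorseshoes inside $\Lambda_t$}

The next lemma is the heart of the proof.

\begin{lemma}\label{l.slow}
Let $\mu$ be an ergodic measure on $\Lambda_t$ with $h(\mu)>0$. Then, for $\mu$-almost every $x$, there is $\gamma>0$ such that
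\begin{equation}\label{e.slow}
t-f(\varphi^nx)\ge\gamma\lambda^{|n|}\quad\text{for all }n\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Lambda_t$, let $x^-$ and $x^+$ be the first and last points of the compact set $\Lambda_t\cap W(x)$. Let $g(x)$ be the distance from $x$ to $\{x^-,x^+\}$ in the coordinate $\eta$. The function $g$ is Borel, because $\eta(x^\pm)$ are semicontinuous in $x$. For some constant $c>0$,
\begin{equation}\label{e.margin}
t-f(x)\ge c\,g(x)\quad\text{and}\quad g(x)\ge c\,g(\varphi x).
\end{equation}
Indeed, $|\partial_\eta f|$ is bounded below on $W(x)$, so $f(x)+c\,g(x)\le\max f(x^\pm)\le t$. Also, the preimages of $(\varphi x)^\pm$ are points of $\Lambda_t\cap W(x)$ lying on either side of $x$, at distance at least $c\,g(\varphi x)$.

By the second inequality and ergodicity, $\{g>0\}$ has measure $0$ or $1$. If it had measure $0$, then the past of a typical point $x$ would leave only two possibilities for $x$, namely $x^-$ and $x^+$. This would give
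$$n\,h(\mu)=H_\mu(x_1,\dots,x_n\mid x_0,x_{-1},\dots)\le\log2$$
for all $n$, contradicting $h(\mu)>0$. So $g>0$ almost everywhere.

The function $\log g\circ\varphi-\log g$ is bounded above, by \eqref{e.margin}, and its Birkhoff sums telescope. By Birkhoff's theorem, $\frac1n\log g(\varphi^nx)$ tends almost surely to the integral of this function, a priori in $[-\infty,\infty)$, both as $n\to+\infty$ and as $n\to-\infty$. By Poincar\'e recurrence, $\log g(\varphi^nx)$ is bounded along a subsequence, so the limit is $0$. Thus $g(\varphi^nx)=e^{o(|n|)}$, and the first inequality in \eqref{e.margin} gives \eqref{e.slow}.
\end{proof}

\begin{proposition}\label{p.horseshoe}
Let $0<\beta<D(t)$. There are sets $\cB'\subset\cB$ of loops, of the same length $n$ and at the same letter, such that
\begin{equation}\label{e.max}
\max_{\Lambda(\cB')}f<\max_{\Lambda(\cB)}f\le t,
\end{equation}
$\#\cB'>n$, and both $K^s(\cB')$ and $K^u(\cB')$ have dimension greater than $\beta$.
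\end{proposition}

\begin{proof}
Choose an ergodic measure $\mu$ on $\Lambda_t$, with entropy $h$ and exponent $\chi$, and choose $\varepsilon>0$, such that $(h-\varepsilon)/(\chi+\varepsilon)>\beta$. By Lemma \ref{l.slow}, there is a set $\Gamma$ of positive measure on which \eqref{e.slow} holds with a single $\gamma$. Fix $N$ with $C_0\lambda^N\le\gamma$. Shrinking $\Gamma$, we may assume that the word $(x_{-N},\dots,x_N)$ is the same for all $x\in\Gamma$. Let $a$ be its central letter.

Let $X_n$ be the set of $x\in\Gamma\cap\varphi^{-n}\Gamma$ such that
$$\mu[x_0,\dots,x_{n-1}]\le e^{-n(h-\varepsilon)}\quad\text{and}\quad S_nJ(x)\le n(\chi+\varepsilon),$$
where the brackets denote a cylinder. By the theorems of Shannon--McMillan--Breiman and Birkhoff, these two inequalities hold with probability tending to $1$. By ergodicity, the Ces\`aro averages of $\mu(\Gamma\cap\varphi^{-n}\Gamma)$ tend to $\mu(\Gamma)^2$. So there are arbitrarily large $n>N$ with $\mu(X_n)\ge\mu(\Gamma)^2/2$. For such an $n$, the set of loops
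$$\cB=\{(x_0,\dots,x_{n-1}):x\in X_n\}$$
satisfies $\#\cB\ge\frac12\mu(\Gamma)^2e^{n(h-\varepsilon)}$.

We claim that $f\le t$ on $\Lambda(\cB)$. Let $y\in\cB^\Z$, and take $x\in X_n$ with the same letters as $y$ in positions $0,\dots,n-1$. All loops of $\cB$ share their first $N+1$ letters and their last $N$ letters. Since $x$ and $\varphi^nx$ lie in $\Gamma$, it follows that $x$ and $y$ agree in positions $-N,\dots,n+N$. Let $0\le i<n$ and $k=\min(i,n-i)$. Using \eqref{e.holder}, and then \eqref{e.slow} at $x$ or at $\varphi^nx$, we get
$$f(\varphi^iy)-f(\varphi^ix)\le C_0\lambda^{N+k}\le\gamma\lambda^k\le t-f(\varphi^ix).$$
This proves the claim.

Let $\cB'$ be obtained from $\cB$ by discarding the two loops $b$ whose intervals $\psi^u_b(I^u_a)$ come first and last in $I^u_a$. The maximum of $f$ on $\Lambda(\cB')$ is attained at some $\varphi^iy$ with $y\in(\cB')^\Z$ and $0\le i<n$. Replace the loop $(y_n,\dots,y_{2n-1})$ by each of the discarded loops in turn, to get $y',y''\in\cB^\Z$. Then $\varphi^ny$ lies strictly between $\varphi^ny'$ and $\varphi^ny''$ on $W(\varphi^ny)$. Hence $\varphi^iy$ lies strictly between $\varphi^iy'$ and $\varphi^iy''$ on $W(\varphi^iy)$. As $f$ is strictly monotone on this segment, we obtain \eqref{e.max}.

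The attractor of $k$ contractions of an interval, with disjoint images and derivatives at least $\kappa$ in modulus, has dimension at least $\log k/\log(1/\kappa)$ \cite[Chapter 9]{Fa1}. So \eqref{e.sizes} gives
$$\dim K^*(\cB')\ge\frac{n(h-\varepsilon)-O(1)}{n(\chi+\varepsilon)+O(1)}.$$
For large $n$, this exceeds $\beta$, and $\#\cB'>n$.
\end{proof}

\subsection{From subhorseshoes to the Lagrange spectrum}

\begin{proposition}\label{p.lagrange}
Let $\cB'\subset\cB$ be sets of loops of length $n$ at $a$ satisfying \eqref{e.max}. There is a $C^1$ function $F$ on $I^s_a\times I^u_a$, with nowhere vanishing partial derivatives, such that
$$F\big(K^s(\cB')\times K^u(\cB')\big)\subset L_{\varphi,f}\cap(-\infty,t].$$
\end{proposition}

\begin{proof}
Take $\tau$ strictly between the two maxima in \eqref{e.max}. The set $\{m>\tau\}$ is open and non-empty in $\cB^\Z$. So we can prescribe $2k$ central loops $b_{-k},\dots,b_{k-1}\in\cB$ which force $m>\tau$. Let $Y$ be the compact set of sequences with these central loops and with all other loops in $\cB'$.

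We first check that $m(Y)\subset L_{\varphi,f}\cap(-\infty,t]$. Given $y\in Y$, let $y^{(l)}$ be the word formed by its $2l$ central loops. Take $z\in\cB^\Z$ with future $y^{(k)}y^{(k+1)}y^{(k+2)}\cdots$. Along times at bounded distance from the centers of the words $y^{(l)}$, the orbit of $z$ accumulates exactly on the orbit of $y$. Along times whose distance from these centers tends to infinity, it accumulates only on $\Lambda(\cB')$, where $f<\tau<m(y)$. Hence $\ell(z)=m(y)\le t$.

As $|j|\to\infty$, the point $\varphi^jy$ approaches $\Lambda(\cB')$, uniformly in $y\in Y$. Therefore finitely many of the closed sets $\{y\in Y:m(y)=f(\varphi^jy)\}$ cover $Y$, and one of them has interior in $Y$. Prescribing more central loops, that is, increasing $k$, we may assume that $m=f\circ\varphi^j$ on $Y$ for a single $j$ with $|j|\le kn$. Now
$$Y=\Psi\big(K^s(\cB')\times K^u(\cB')\big),\quad\text{where }\Psi=\psi^s_{b_{-k}\cdots b_{-1}}\times\psi^u_{b_0\cdots b_{k-1}}.$$
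By \eqref{e.product}, $\varphi^j\circ\Psi$ is a product of two embeddings of intervals, with values in a Markov rectangle. So $F=f\circ\varphi^j\circ\Psi$ has the required properties.
\end{proof}

\subsection{The dimension formula}

This subsection is independent of the preceding ones. For $i=1,2$, consider a finite family of at least two $C^{1+\alpha}$ contracting embeddings of a compact interval $I_i$ into itself, with disjoint images. Let $K_i$ be its attractor. Put $E=K_1\times K_2$, and assume that
$$d:=\dim K_1+\dim K_2<1.$$

\begin{proposition}\label{p.formula}
Suppose that, for $i=1,2$, the $i$-th family contains a map $p_i$, with fixed point $o_i$ and multiplier $\theta_i=|p_i'(o_i)|$, such that $\log\theta_1/\log\theta_2$ is irrational. Then $\dim F(E)\ge d$ for every $C^1$ function $F$ on $I_1\times I_2$ with nowhere vanishing partial derivatives.
\end{proposition}

We rescale so that $I_1,I_2\subset[0,1)$, and we use the maximum norm on $\R^2$. Each $K_i$ is Ahlfors regular \cite[Chapter 5]{Fa2}. Hence $E$ carries a measure giving mass $\asymp\rho^d$ to every ball of radius $\rho\le1$ centered in $E$. Comparing masses gives two counting estimates.
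\begin{itemize}
\item[(a)] For $R\ge1$, a ball of radius $R\rho$ meets $O(R^d)$ of those squares of the grid of mesh $\rho$ which intersect $E$.
\item[(b)] Each neighborhood $U$ of a point of $E$ contains at least $c_U\rho^{-d}$ points of $E$ at mutual distances at least $\rho$, where $c_U>0$.
\end{itemize}

For a slope $\sigma\in[1,2]$, put $\pi_\sigma(\xi,\eta)=\big||\xi|-\sigma|\eta|\big|$. This function is $3$-Lipschitz. We first find large finite subsets of $E$ whose differences avoid a cone around the zero set of some $\pi_\sigma$.

\begin{lemma}\label{l.cone}
There is a constant $C_1$, depending only on $E$, with the following property. Let $q\ge2$ and $n\ge1$ be integers, and let $A\subset E$ have mutual distances at least $q^{-n}$. Then there are $\sigma\in[1,2]$ and $A'\subset A$ such that $\#A'\ge e^{-C_1n}\#A$ and
$$\pi_\sigma(z-z')\ge|z-z'|/q\quad\text{for all }z,z'\in A'.$$
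\end{lemma}

\begin{proof}
For $v=(\xi,\eta)\ne0$ and $\varepsilon>0$, we have
\begin{equation}\label{e.transversal}
\mathrm{Leb}\{\sigma\in[1,2]:\pi_\sigma(v)\le\varepsilon|v|\}\le8\varepsilon.
\end{equation}
This is clear if $|\eta|\ge|v|/4$. Otherwise $\pi_\sigma(v)\ge|v|/2$, and the set is empty unless $\varepsilon\ge1/2$.

A \emph{$k$-square} is a half-open square of the grid of mesh $q^{-k}$ which meets $E$. Two distinct $k$-squares \emph{conflict} at $\sigma$ if the difference $v$ of their centers satisfies $\pi_\sigma(v)\le4q^{-k}$. Let $\deg_\sigma Q$ be the number of $k$-squares in conflict with the $k$-square $Q$. If $2^i\le q^k|v|<2^{i+1}$, then \eqref{e.transversal} shows that conflict occurs for a set of slopes of measure at most $32\cdot2^{-i}$. By (a) and $d<1$,
$$\int_1^2\deg_\sigma Q\,d\sigma\le\sum_{i\ge0}O(2^{id})\,2^{-i}\le C_1,$$
with $C_1$ independent of $q$, $k$ and $Q$.

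Give all $k$-squares, $1\le k\le n$, independent random labels, uniform in $[0,1]$. Keep a point $z\in A$ if, for each $k$, the $k$-square $Q_k(z)$ containing it has a smaller label than every square in conflict with it. For a given $\sigma$, this happens with probability
$$\prod_{k=1}^n\frac1{1+\deg_\sigma Q_k(z)}\ge\exp\Big(-\sum_{k=1}^n\deg_\sigma Q_k(z)\Big).$$
By Jensen's inequality, the average of this probability over $\sigma\in[1,2]$ is at least $e^{-C_1n}$. So, for some slope and some labels, the set $A'$ of kept points has at least $e^{-C_1n}\#A$ elements.

Given distinct $z,z'\in A'$, let $k\le n$ be the first index with $Q_k(z)\ne Q_k(z')$, so that $|z-z'|\le q^{1-k}$. These two squares do not conflict, since both points were kept. The difference of their centers is within $q^{-k}$ of $z-z'$. Hence
$$\pi_\sigma(z-z')\ge4q^{-k}-3q^{-k}\ge|z-z'|/q.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.formula}]
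Fix $q\ge2$ and put $\delta=1/(14q)$. The positive constants $c_1,c_2,c_3$ below may depend on $q$, but not on $n$.

A \emph{branch} is a map $\Psi=\psi_1\times\psi_2$, where $\psi_i$ is a composition of maps of the $i$-th family. It satisfies $\Psi(E)\subset E$. Writing $G=F\circ\Psi$, we have $\partial_iG(z)=\partial_iF(\Psi z)\,\psi_i'(z_i)$. By bounded distortion and the uniform continuity of $\log|\partial_iF|$, the point $o=(o_1,o_2)$ has a rectangular neighborhood $U$ in $I_1\times I_2$ such that, for every branch,
\begin{equation}\label{e.linear}
|\partial_iG(z)/\partial_iG(o)-1|\le\delta\quad\text{for }z\in U,\ i=1,2.
\end{equation}
Given $n$, estimate (b) and Lemma \ref{l.cone} provide a slope $\sigma$ and a set $A'\subset E\cap U$ with $\#A'\ge c_1q^{nd}e^{-C_1n}$, such that
\begin{equation}\label{e.model}
\pi_\sigma(z-z')\ge|z-z'|/q\ge q^{-n-1}\quad\text{for distinct }z,z'\in A'.
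\end{equation}

We now place a copy of $A'$, with the right slope, in any ball $B$ of radius $\rho\le1$ centered at a point of $E$. Start with a branch whose image contains the center and has sides of length at most $\rho$, taking both compositions as short as possible. Then $|\partial_1G(o)|\asymp|\partial_2G(o)|\asymp\rho$. Replacing $\Psi$ by $\Psi\circ(p_1^{j_1}\times p_2^{j_2})$ keeps the image inside $B$ and multiplies $|\partial_iG(o)|$ by exactly $\theta_i^{j_i}$. The ratios $\theta_2^{j_2}/\theta_1^{j_1}$, with $j_1,j_2\ge0$, are dense in $(0,\infty)$. So some pair $(j_1,j_2)$, taken from a finite list that does not depend on $B$, $\sigma$ or $n$, achieves
$$\left|\frac{|\partial_2G(o)|}{\sigma|\partial_1G(o)|}-1\right|\le\delta\quad\text{and}\quad|\partial_1G(o)|\ge c_2\rho.$$
By the mean value theorem, \eqref{e.linear} and \eqref{e.model}, distinct points $z,z'\in A'$ then satisfy
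$$|G(z)-G(z')|\ge|\partial_1G(o)|\big(\pi_\sigma(z-z')-7\delta|z-z'|\big)\ge\tfrac12c_2\rho\,q^{-n-1}.$$
Note that $G(A')\subset F(E\cap B)$.

As $F$ is Lipschitz, we conclude that every interval of radius $\rho\le1$ centered in $F(E)$ contains $\#A'$ points of $F(E)$ at mutual distances at least $\kappa\rho$, where $\kappa=c_3q^{-n}\le1$. Apply this with $\rho/2$ in place of $\rho$. It shows that every such interval contains $\#A'$ intervals of radius $\kappa\rho/8$, centered in $F(E)$ and separated by gaps of length at least $\kappa\rho/4$. Iterating, we obtain a Cantor subset of the compact set $F(E)$. The mass distribution principle \cite[Chapter 4]{Fa1} gives
$$\dim F(E)\ge\frac{\log\#A'}{\log(8/\kappa)}\ge\frac{n(d\log q-C_1)+\log c_1}{n\log q+\log(8/c_3)}.$$
Letting $n\to\infty$, we get $\dim F(E)\ge d-C_1/\log q$. Now let $q\to\infty$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t.main}}

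The sets $\cU^{**}$ and $\cR$ are residual and open dense, respectively, by Proposition \ref{p.R}. Let $\varphi\in\cU^{**}$, $f\in\cR$ and $t\in\R$. In view of Proposition \ref{p.upper}, it remains to show that $D$ is left continuous at $t$ and that
$$d_s(t)\ge D(t),\quad d_u(t)\ge D(t),\quad\dim\big(L_{\varphi,f}\cap(-\infty,t)\big)\ge2D(t).$$
All of this is trivial if $D(t)=0$. Otherwise, let $0<\beta<D(t)$, take $\cB'\subset\cB$ from Proposition \ref{p.horseshoe}, and put $t'=\max_{\Lambda(\cB')}f<t$.

Since $K^*(\cB')\subset K^*_{t'}\subset K^*_t$, we have $d_*(t)>\beta$ and $D(t')\ge d_*(t')>\beta$. Letting $\beta\uparrow D(t)$ gives the first two inequalities and the left continuity.

Each loop of $\cB'$ defines a point of period $n$, and an orbit contains at most $n$ of these points. As $\#\cB'>n$, two loops $b_1,b_2\in\cB'$ define distinct periodic orbits, with exponents $\chi_1$ and $\chi_2$. By \eqref{e.product} and area preservation, the multipliers of $\psi^s_{b_1}$ and $\psi^u_{b_2}$ are $e^{-n\chi_1}$ and $e^{-n\chi_2}$. Moreover, $\chi_1/\chi_2$ is irrational because $\varphi\in\cU^{**}$, and
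$$\dim K^s(\cB')+\dim K^u(\cB')\le\dim\,(\cB')^\Z\le\dim\Lambda<1.$$
So Proposition \ref{p.formula} applies to the function $F$ of Proposition \ref{p.lagrange}, and it yields $\dim(L_{\varphi,f}\cap(-\infty,t])>2\beta$. Removing the point $t$ does not change this dimension. Letting $\beta\uparrow D(t)$ completes the proof. \qed

\end{document}
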